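\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dB}{\dot{B}}
\newcommand{\fB}{\widehat{\dot{B}}{}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wh}{\widehat}
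\newcommand{\n}[1]{{\left\|#1\right\|}}

\begin{document}

\title[Low Mach number limit without Strichartz estimates]
{An elementary proof of the low Mach number limit for large solutions to the $2$D Navier--Stokes--Korteweg system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujii and Li proved that the Navier--Stokes--Korteweg system on the plane is globally well-posed for large data in critical Fourier--Besov spaces when the Mach number is small, and that its solutions converge to the incompressible flow.
We give a short, self-contained proof of their theorem which uses no Strichartz or dispersive estimate.
The linearized solution has a Fourier majorant independent of the Mach number, so the acoustic interactions vanish by the Riemann--Lebesgue lemma and dominated convergence.
A single contraction on the time half-line then gives both the solution and its limit.
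\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We study viscous capillary flow in the plane, governed by the Navier--Stokes--Korteweg system \cite{Kor,DS}
\begin{equation}\label{eq:NSK-1}
\begin{dcases}
\partial_t\rho_\ep+\div(\rho_\ep v_\ep)=0,\\
\rho_\ep\bigl(\partial_tv_\ep+(v_\ep\cdot\nabla)v_\ep\bigr)+\ep^{-2}\nabla P(\rho_\ep)=\cL v_\ep+\kappa\rho_\ep\nabla\Delta\rho_\ep
\end{dcases}
\end{equation}
for $t>0$ and $x\in\R^2$.
The unknowns are the density $\rho_\ep>0$ and the velocity $v_\ep$.
The parameters are the Mach number $\ep$, the capillarity $\kappa>0$, and the viscosities in $\cL=\mu\Delta+(\mu+\lambda)\nabla\div$, which obey $\mu>0$ and $2\mu+\lambda>0$.
The pressure $P$ is real analytic, and $P'(\rho_\infty)>0$ at the reference density $\rho_\infty$.
Up to a change of $P$, the system is invariant under $(\rho,v)\mapsto(\rho(\ell^2t,\ell x),\ell v(\ell^2t,\ell x))$ for $\ell>0$, and norms with this invariance are called critical.
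Our purpose is to give an elementary proof of the theorem of Fujii and Li \cite{FL} on the limit $\ep\downarrow0$ for large critical data.

As in \cite{FL}, we rescale so that $2\mu+\lambda=\rho_\infty=P'(1)=1$ and write $\rho_\ep=1+\ep a_\ep$.
With initial data independent of $\ep$, the problem for $(a,v)=(a_\ep,v_\ep)$ is
\begin{equation}\label{eq:NSK-2}
\begin{dcases}
\partial_ta+\ep^{-1}\div v=-\div(av),\\
\partial_tv-\cL v-\kappa\ep\Delta\nabla a+\ep^{-1}\nabla a=-(v\cdot\nabla)v-\cJ(\ep a)\cL v-\cH(\ep a)a\nabla a,\\
(a,v)|_{t=0}=(a_0,v_0),
\end{dcases}
\end{equation}
where
\[
\cJ(s):=\frac{s}{1+s},\qquad \cH(s):=\frac1s\left(\frac{P'(1+s)}{1+s}-1\right)
\]
are analytic near $s=0$.

We recall the closest earlier work, starting with $\kappa=0$.
The decay of acoustic waves in the whole space was exploited by Ukai \cite{Uk} for inviscid flow, and, through Strichartz estimates, by Desjardins and Grenier \cite{DG} for viscous flow.
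In critical Besov spaces, the limit was established for small data by Danchin \cite{Dan} and by Danchin and He \cite{DH}.
Fujii \cite{Fuj} removed the smallness condition in the $L^2$ framework.

For $\kappa>0$ the density is smoothed as well as the velocity.
This underlies the critical theory of Danchin and Desjardins \cite{DD} and the Gevrey estimates of Charve, Danchin and Xu \cite{CDX}.
Fujii and Li \cite{FL} combined this smoothing with Strichartz estimates in Fourier--Besov spaces to treat large data.
Recent results on a stationary force \cite{NWZZ} and on rotating fluids \cite{LLLY} also rest on dispersive estimates.
We know of no proof of the following theorem other than the one in \cite{FL}.

Let $\PP=I+\nabla\div(-\Delta)^{-1}$ and $\QQ=I-\PP$.
The spaces below are defined in Section \ref{sec:pre}.

\begin{thm}[Fujii--Li \cite{FL}]\label{thm}
Let $2\leq p<4$, $a_0\in\fB_{p,1}^{\frac2p-1}(\R^2)\cap\fB_{p,1}^{\frac2p}(\R^2)$ and $v_0\in\fB_{p,1}^{\frac2p-1}(\R^2)$.
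There is $\ep_0=\ep_0(p,\mu,\kappa,P,a_0,v_0)>0$ such that, for $0<\ep\leq\ep_0$, problem \eqref{eq:NSK-2} has exactly one global solution with $1+\ep a_\ep>0$ and
\[
a_\ep,\ \ep\nabla a_\ep,\ v_\ep\in X:=\widetilde C\bigl([0,\infty);\fB_{p,1}^{\frac2p-1}(\R^2)\bigr)\cap L^1\bigl(0,\infty;\fB_{p,1}^{\frac2p+1}(\R^2)\bigr).
\]
The incompressible Navier--Stokes problem
\begin{equation}\label{eq:NS}
\partial_tw-\mu\Delta w+\PP(w\cdot\nabla)w=0,\qquad\div w=0,\qquad w|_{t=0}=\PP v_0
\end{equation}
has exactly one solution $w\in X$, and for all $p<q\leq\infty$ and $1\leq r<\infty$,
\[
\lim_{\ep\downarrow0}\Bigl(\n{(a_\ep,\QQ v_\ep)}_{\widetilde{L^r}(0,\infty;\dB_{q,1}^{\frac2q-1+\frac2r})}+\n{\PP v_\ep-w}_X\Bigr)=0.
\]
\end{thm}

The statement in \cite{FL} has $1<r<\infty$; the case $r=1$ needs no additional argument here.

\begin{rem}
We keep from \cite{FL} the choice of approximate solution and the plan of proving its stability.
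The proof is simpler in three respects.
\begin{enumerate}
\item In \cite{FL}, acoustic decay in $L^q$ is derived from an interpolated Strichartz estimate.
It is then inserted into the nonlinear terms by paraproduct estimates which mix Besov and Fourier--Besov norms, with frequency cut-offs depending on $\ep$.
We reverse this order.
The nonlinear interactions are shown to vanish directly, at each fixed time and frequency, and the decay in $L^q$ follows by squaring (Lemma \ref{lemm:key}).
One product law suffices for the whole paper.
\item One contraction on $(0,\infty)$ replaces the local theory for \eqref{eq:NSK-2} and the continuation argument.
\item Problem \eqref{eq:NS} is solved without decomposing the data or studying a perturbed system.
\end{enumerate}
Our argument gives no rate of convergence, and none is asserted in the theorem of \cite{FL}.
\end{rem}

\begin{rem}
Several of our tools are borrowed.
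Sorting interactions by their phases is the idea of Schochet's filtering method \cite{Sch}.
Estimates on the modulus of the Fourier transform are familiar from Le Jan and Sznitman \cite{LS} and Lei and Lin \cite{LL}.
The symmetrizing change of density in Section \ref{sec:lin} is standard for Korteweg fluids; see for example \cite{NWZZ}.
The weighted norm in Section \ref{sec:pf} is Bielecki's \cite{Bie}.
Two-dimensional Navier--Stokes flows with large Besov data were constructed by Gallagher and Planchon \cite{GP}; we subtract the heat flow as Huang, Paicu and Zhang do in \cite{HPZ}.
The proofs below depend on none of these papers.
\end{rem}

Throughout, $p\in[2,4)$ is fixed, $p'$ is its conjugate exponent, and $0<\ep\leq1$.
Constants $c,C>0$ depend only on $p,\mu,\kappa,P$ unless stated otherwise.
Limits as $\ep\downarrow0$ may be checked along sequences, so exceptional null sets can be taken independent of $\ep$.

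Section \ref{sec:pre} contains the spaces and the product law.
Section \ref{sec:lin} treats the linearized system and its oscillations, and Section \ref{sec:pf} proves Theorem \ref{thm}.
Problem \eqref{eq:NS} is solved in Appendix \ref{sec:a}.

\section{Preliminaries}\label{sec:pre}

\subsection{Function spaces}
Let $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
For $j\in\mathbb Z$ and $k\in\R$, put
\[
\cC_j:=\{2^j\leq|\xi|<2^{j+1}\},\qquad [f]_j:=\|\wh f\|_{L^{p'}(\cC_j)},\qquad \n f_k:=\sum_{j\in\mathbb Z}2^{(\frac2p+k)j}[f]_j.
\]
Then $\n{\cdot}_k$ is a norm of the Fourier--Besov space $E^k:=\fB_{p,1}^{\frac2p+k}(\R^2)$.
It is monotone in $|\wh f|$, so smooth dyadic cut-offs give an equivalent norm, and bounded Fourier multipliers act boundedly.
H\"older's inequality gives $\int|\xi|^k|\wh f|\,d\xi\leq C\n f_k$.
Thus, for $k\leq0$, the elements of $E^k$ are realized as tempered distributions with locally integrable Fourier transform, and $E^0\hookrightarrow L^\infty$.
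Also $\n{\nabla f}_k$ and $\n f_{k+1}$ are equivalent, and
\begin{equation}\label{interp}
\n f_0^2\leq\n f_{-1}\n f_1,\qquad \n f_0^3\leq\n f_{-1/2}^2\n f_1.
\end{equation}

Let $\Delta_j$ be the Littlewood--Paley block with Fourier support in $2^{j-1}\leq|\xi|\leq2^{j+1}$.
The Chemin--Lerner norms are
\begin{align*}
\n f_{\widetilde{L^r}(0,T;E^k)}&:=\sum_j2^{(\frac2p+k)j}\n{[f]_j}_{L^r(0,T)},\\
\n f_{\widetilde{L^r}(0,T;\dB^s_{q,1})}&:=\sum_j2^{sj}\n{\Delta_jf}_{L^r(0,T;L^q)},
\end{align*}
and $\widetilde C:=C\cap\widetilde{L^\infty}$.
We set
\[
X_T:=\widetilde C([0,T];E^{-1})\cap L^1(0,T;E^1),\qquad Y_T:=L^1(0,T;E^{-1}),
\]
where $X_T$ carries the sum of the two norms.
For $T=\infty$ the interval is $[0,\infty)$ and we write $X$, $Y$.
By the Minkowski and H\"older inequalities,
\begin{equation}\label{emb-t}
\n f_{L^r(0,T;E^{-1+2/r})}\leq\n f_{\widetilde{L^r}(0,T;E^{-1+2/r})}\leq\n f_{X_T},\qquad1\leq r\leq\infty.
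\end{equation}
By the Hausdorff--Young and H\"older inequalities,
\begin{equation}\label{emb-x}
2^{\frac2qj}\n{\Delta_jf}_{L^q}\leq C2^{\frac2pj}\bigl([f]_{j-1}+[f]_j\bigr),\qquad p\leq q\leq\infty.
\end{equation}
In particular $X\hookrightarrow\widetilde{L^r}(0,\infty;\dB_{q,1}^{\frac2q-1+\frac2r})$ for these $q$ and $r$.

\subsection{Useful lemmas}
The next two lemmas are standard, and we include their proofs.

\begin{lemm}\label{lemm:prod}
For $k\in\{-1,0\}$ we have $\n{fg}_k\leq C\n f_0\n g_k$, the convolution $\wh{fg}=(2\pi)^{-2}\wh f*\wh g$ being absolutely convergent almost everywhere.
Consequently,
\begin{equation}\label{prod}
\n{f\nabla g}_{-1}\leq C\n f_0\n g_0,\qquad\n{fg}_1\leq C\bigl(\n f_0\n g_1+\n f_1\n g_0\bigr).
\end{equation}
\end{lemm}

\begin{proof}
The norms are monotone and are $\ell^1$ sums, so we may assume that $\wh f,\wh g\geq0$ are supported in single annuli $\cC_i$, $\cC_l$.

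If $|i-l|\geq2$, then $[fg]_j=0$ unless $|j-\max\{i,l\}|\leq1$.
Young's inequality $L^1*L^{p'}\subset L^{p'}$, with the lower frequency in $L^1$, gives $[fg]_j\leq C2^{\frac2p\min\{i,l\}}[f]_i[g]_l$.
Since $k\leq0$, the estimate follows.

If $|i-l|\leq1$, then $[fg]_j=0$ for $j>l+2$.
By the H\"older and Young inequalities,
\[
[fg]_j\leq|\cC_j|^{\frac1p}\|\wh f*\wh g\|_{L^{p/(p-2)}}\leq C2^{\frac2pj}[f]_i[g]_l.
\]
As $p<4$, we have $\sum_{j\leq l+2}2^{(\frac4p+k)j}\leq C2^{(\frac4p+k)l}$, which gives the estimate again.
Finally, \eqref{prod} follows from the case $k=-1$, and from the case $k=0$ with the Leibniz rule.
\end{proof}

\begin{lemm}\label{lemm:comp}
There is $\delta_0>0$ such that $\n\alpha_0,\n{\alpha'}_0\leq\delta_0$ implies $\n\alpha_{L^\infty}\leq1/2$ and
\begin{gather*}
\n{\cJ(\alpha)-\cJ(\alpha')}_0+\n{\cH(\alpha)-\cH(\alpha')}_0\leq C\n{\alpha-\alpha'}_0,\\
\n{\cJ(\alpha)g}_{-1}\leq C\n\alpha_0\n g_{-1},\qquad\n{\cH(\alpha)g}_{-1}\leq C\n g_{-1}.
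\end{gather*}
\end{lemm}

\begin{proof}
Lemma \ref{lemm:prod} gives $\n{\alpha^n-(\alpha')^n}_0\leq n(C\delta_0)^{n-1}\n{\alpha-\alpha'}_0$.
For small $\delta_0$ we may sum the Taylor series to obtain the first line.
For the second, take $\alpha'=0$ and use $\cJ(0)=0$ and Lemma \ref{lemm:prod}.
\end{proof}

\section{Linear estimates}\label{sec:lin}

Let $\Lambda_\ep:=(1-\kappa\ep^2\Delta)^{1/2}$.
From now on the unknown is $U=(b,v)$ with $b=\Lambda_\ep a$.
The symbol of $\Lambda_\ep$ is comparable to $1+\ep|\xi|$.
Hence $U\in X$ if and only if $a,\ep\nabla a,v\in X$, and
\begin{equation}\label{a-b}
\n a_k+\n{\ep a}_{k+1}\leq C\n U_k.
\end{equation}
Problem \eqref{eq:NSK-2} becomes
\begin{equation}\label{eq:U}
\partial_tU+\mathcal A_\ep U=N_\ep(U),\qquad U(0)=(\Lambda_\ep a_0,v_0),
\end{equation}
where
\begin{align*}
\mathcal A_\ep U&:=\bigl(\ep^{-1}\Lambda_\ep\div v,\ \ep^{-1}\Lambda_\ep\nabla b-\cL v\bigr),\\
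N_\ep(U)&:=-\bigl(\Lambda_\ep\div(av),\ (v\cdot\nabla)v+\cJ(\ep a)\cL v+\cH(\ep a)a\nabla a\bigr).
\end{align*}
Let $G_\ep(t,\xi)$ be the symbol of $e^{-t\mathcal A_\ep}$.
One explicit formula gives both its size and its behavior as $\ep\downarrow0$.

\begin{lemm}\label{lemm:symbol}
There are $C_0\geq1$ and $0<c\leq1/2$ with $|G_\ep(t,\xi)|\leq C_0e^{-ct|\xi|^2}$.
For fixed $t\geq0$ and $\xi\neq0$, as $\ep\downarrow0$,
\begin{equation}\label{G-asym}
G_\ep(t,\xi)=e^{-\mu t|\xi|^2}\Pi_0(\xi)+e^{-t|\xi|^2/2}\sum_\pm e^{\pm it|\xi|/\ep}\Pi_\pm(\xi)+o(1).
\end{equation}
Here $\Pi_0,\Pi_\pm$ are orthogonal projections independent of $\ep$, and $\Pi_0$ is the symbol of $(b,v)\mapsto(0,\PP v)$.
\end{lemm}

\begin{proof}
For $\partial_tU+\mathcal A_\ep U=0$, the field $\PP v$ solves the heat equation with viscosity $\mu$.
The remaining components $\wh b$ and $d:=i\xi\cdot\wh v/|\xi|$ satisfy
\[
\partial_t\begin{pmatrix}\wh b\\d\end{pmatrix}=\Bigl(B-\frac{|\xi|^2}2I\Bigr)\begin{pmatrix}\wh b\\d\end{pmatrix},\quad
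B:=\begin{pmatrix}|\xi|^2/2&-\omega\\\omega&-|\xi|^2/2\end{pmatrix},\quad
\omega:=\sqrt{\frac{|\xi|^2}{\ep^2}+\kappa|\xi|^4}.
\]
We have $B^2=-\Omega^2I$, where $\Omega:=\sqrt{\omega^2-|\xi|^4/4}$ is real or purely imaginary.
The propagator is therefore
\[
e^{-t|\xi|^2/2}\Bigl(\cos(t\Omega)I+\frac{\sin(t\Omega)}\Omega B\Bigr).
\]
Now $|B|\leq|\Omega|+|\xi|^2$, and $|\operatorname{Im}\Omega|\leq\beta|\xi|^2$ with $\beta:=\sqrt{\max\{1/4-\kappa,0\}}<1/2$.
Each of $|\cos z|$, $|\sin z|$, $|z^{-1}\sin z|$ is at most $e^{|\operatorname{Im}z|}$.
So the propagator has norm at most $(2+t|\xi|^2)e^{-(1/2-\beta)t|\xi|^2}$, which proves the bound.

As $\ep\downarrow0$, we have $\Omega-|\xi|/\ep\to0$ and $B/\Omega\to S:=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$.
Since $(\cos s)I+(\sin s)S=\sum_\pm e^{\pm is}\frac12(I\mp iS)$, we obtain \eqref{G-asym}.
\end{proof}

\begin{lemm}\label{lemm:max}
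Let $0<T\leq\infty$, $U_0\in E^{-1}$ and $F\in Y_T$.
The problem $\partial_tU+\mathcal A_\ep U=F$, $U(0)=U_0$ has a unique solution in $X_T$, given by Duhamel's formula.
It satisfies
\begin{equation}\label{majorant}
|\wh U(t,\xi)|\leq\wh\theta(t,\xi):=C_0e^{-ct|\xi|^2}|\wh{U_0}(\xi)|+C_0\int_0^te^{-c(t-\tau)|\xi|^2}|\wh F(\tau,\xi)|\,d\tau.
\end{equation}
Moreover $\theta\in X_T$ and $\n U_{X_T}\leq\n\theta_{X_T}\leq C(\n{U_0}_{-1}+\n F_{Y_T})$.
\end{lemm}

\begin{proof}
On each annulus the problem is an ordinary differential equation in $L^{p'}(\cC_j)$ with a bounded coefficient.
This gives uniqueness and Duhamel's formula, and \eqref{majorant} follows from Lemma \ref{lemm:symbol}.
Since $|\xi|^2\geq4^j$ on $\cC_j$, Minkowski's inequality yields
\[
\n{[\theta]_j}_{L^\infty(0,T)}+4^j\n{[\theta]_j}_{L^1(0,T)}\leq C\bigl([U_0]_j+\n{[F]_j}_{L^1(0,T)}\bigr).
\]
Multiply by $2^{(\frac2p-1)j}$ and sum.
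Each dyadic piece of $U$ and $\theta$ is continuous in time and the sums converge uniformly, so both are continuous with values in $E^{-1}$.
\end{proof}

We write $\cD_\ep F$ for the solution with $U_0=0$.
Next we isolate the only property of the acoustic waves that will be needed.

\begin{df}\label{df:osc}
A family $(f_\ep)$ in $X$ \emph{oscillates around} $f\in X$ if there are $\theta\in X$ and measurable functions $f_\pm(t,\xi)$, all independent of $\ep$, such that for almost every $(t,\xi)$ we have $|\wh{f_\ep}|,|\wh f|,|f_\pm|\leq\wh\theta$ and
\begin{equation}\label{osc}
\wh{f_\ep}(t,\xi)=\wh f(t,\xi)+\sum_\pm e^{\pm it|\xi|/\ep}f_\pm(t,\xi)+o(1)\qquad\text{as }\ep\downarrow0.
\end{equation}
No uniformity is required of the $o(1)$ term.
\end{df}

\begin{lemm}\label{lemm:profile}
Let $a_0,v_0$ be as in Theorem \ref{thm} and let $g\in Y$.
Let $\overline U_\ep=(\Lambda_\ep\overline a_\ep,\overline v_\ep)$ solve
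\[
\partial_t\overline U_\ep+\mathcal A_\ep\overline U_\ep=(0,g),\qquad\overline U_\ep(0)=(\Lambda_\ep a_0,v_0).
\]
Then $u:=\PP\overline v_\ep$ is independent of $\ep$, and the following hold.
\begin{enumerate}
\item There is $\theta\in X$, independent of $\ep$, with $|\wh{\overline U_\ep}|\leq\wh\theta$.
\item $\n{\ep\nabla\overline a_\ep}_X\to0$ as $\ep\downarrow0$.
\item $\overline v_\ep$ oscillates around $u$, while $\overline a_\ep$ and $\QQ\overline v_\ep$ oscillate around $0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The field $u$ solves $\partial_tu-\mu\Delta u=\PP g$ with $u(0)=\PP v_0$, so it does not depend on $\ep$.
For (1), define $\theta$ by \eqref{majorant} with $U_0=(\Lambda_1a_0,v_0)\in E^{-1}$ and $F=(0,g)$.
Then $|\ep\xi\,\wh{\overline a_\ep}|\leq\min\{\kappa^{-1/2},\ep|\xi|\}\,\wh\theta$, and (2) follows by dominated convergence in the sum over $j$ which defines the norm of $X$.

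For (3), fix $t$ and $\xi\neq0$ with $\wh g(\cdot,\xi)\in L^1(0,\infty)$, which holds for almost every $\xi$.
Insert \eqref{G-asym} into Duhamel's formula.
The remainder contributes $o(1)$, by dominated convergence in $\tau$.
The terms with $\Pi_0$ add up to $(0,\wh u)$.
The integrals
\[
\int_0^te^{\pm i(t-\tau)|\xi|/\ep}e^{-(t-\tau)|\xi|^2/2}\,\Pi_\pm\bigl(0,\wh g(\tau,\xi)\bigr)\,d\tau
\]
tend to zero by the Riemann--Lebesgue lemma.
The symbol of $\Lambda_\ep$ tends to $1$, so
\[
(\wh{\overline a_\ep},\wh{\overline v_\ep})=(0,\wh u)+e^{-t|\xi|^2/2}\sum_\pm e^{\pm it|\xi|/\ep}\,\Pi_\pm(\wh{a_0},\wh{v_0})+o(1).
\]
The left side, $\wh u$ and the two amplitudes are bounded by $\wh\theta$.
Since $\QQ\overline v_\ep=\overline v_\ep-u$, this proves (3).
\end{proof}

The following lemma takes the place of the Strichartz estimates.
It applies to vector fields componentwise.

\begin{lemm}\label{lemm:key}
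Let $f_\ep$ and $g_\ep$ oscillate around $f$ and $g$, respectively.
\begin{enumerate}
\item $f_\ep\nabla g_\ep\to f\nabla g$ in $Y$.
\item If $f=0$, then $f_\ep\to0$ in $\widetilde{L^r}(0,\infty;\dB_{q,1}^{\frac2q-1+\frac2r})$ for $p<q\leq\infty$ and $1\leq r<\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Take a majorant $\theta$ common to both families.
In the formula
\begin{equation}\label{conv}
(2\pi)^2\,\wh{f_\ep\nabla g_\ep}(t,\xi)=\int\wh{f_\ep}(t,\eta)\,i(\xi-\eta)\,\wh{g_\ep}(t,\xi-\eta)\,d\eta,
\end{equation}
the integrand is bounded by $\wh\theta(t,\eta)\,|\xi-\eta|\,\wh\theta(t,\xi-\eta)$.
The integral of this bound is $(2\pi)^2$ times the Fourier transform of $\theta|\nabla|\theta$, and $\theta|\nabla|\theta\in Y$ by Lemma \ref{lemm:prod} and \eqref{emb-t}.
By dominated convergence in $\xi$, $j$ and $t$, it is thus enough to prove that $\wh{f_\ep\nabla g_\ep}\to\wh{f\nabla g}$ almost everywhere.

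Fix $t>0$ and $\xi\neq0$ such that the bound is integrable in $\eta$ and the properties in Definition \ref{df:osc} hold at $(t,\eta)$ for almost every $\eta$.
Insert \eqref{osc} for both factors in \eqref{conv}.
The remainders are bounded by $4\wh\theta$, so they contribute $o(1)$ by dominated convergence.
Of the nine other terms, one is $(2\pi)^2\wh{f\nabla g}(t,\xi)$.
The remaining eight have the form
\[
\int e^{is\varphi(\eta)}\psi(\eta)\,d\eta,\qquad s=\frac t\ep,\qquad\varphi(\eta)=\sigma|\eta|+\sigma'|\xi-\eta|,
\]
where $\psi\in L^1(\R^2)$ is independent of $\ep$, and $\sigma,\sigma'\in\{-1,0,1\}$ are not both zero.
Off the line $\R\xi$, the vectors $\eta$ and $\xi-\eta$ are linearly independent, so
\[
\nabla\varphi(\eta)=\sigma\frac\eta{|\eta|}-\sigma'\frac{\xi-\eta}{|\xi-\eta|}\neq0.
\]
For $\psi\in C_c^\infty(\R^2\setminus\R\xi)$, an integration by parts then gives
\[
\int e^{is\varphi}\psi\,d\eta=\frac is\int e^{is\varphi}\div\Bigl(\frac{\psi\nabla\varphi}{|\nabla\varphi|^2}\Bigr)d\eta\to0\qquad\text{as }s\to\infty.
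\]
Such $\psi$ are dense in $L^1(\R^2)$, so all eight terms tend to zero.

(2) Applying (1) with $g_\ep=f_\ep$, we find
\[
\n{f_\ep}_{L^2(0,\infty;L^\infty)}^2\leq C\n{f_\ep^2}_{L^1(0,\infty;E^0)}\leq C\n{f_\ep\nabla f_\ep}_Y\to0.
\]
Hence every sequence $\ep\downarrow0$ has a subsequence along which $\n{f_\ep(t)}_{L^\infty}\to0$ for almost every $t$.
By \eqref{emb-x}, $\Delta_jf_\ep(t)$ stays bounded in $L^p$, so by interpolation it tends to zero in $L^q$ along the subsequence.
Again by \eqref{emb-x},
\[
2^{(\frac2q-1+\frac2r)j}\n{\Delta_jf_\ep(t)}_{L^q}\leq C2^{(\frac2p-1+\frac2r)j}\bigl([\theta(t)]_{j-1}+[\theta(t)]_j\bigr).
\]
The right side lies in $\ell^1_j(L^r_t)$ by \eqref{emb-t}, and dominated convergence finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:pf}

We need two more facts.
The first, proved in Appendix \ref{sec:a}, provides the limit flow.

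\begin{prop}\label{prop:NS}
For every $v_0\in E^{-1}$, problem \eqref{eq:NS} has a unique solution $w\in X$.
\end{prop}

The second is a Lipschitz bound for $N_\ep$, uniform in $\ep$.
We call $U=(\Lambda_\ep a,v)\in X_T$ \emph{$\delta$-admissible} if $\n{\ep a(t)}_0\leq\delta$ for all $t$.
We also put
\[
m(U):=\n U_0^2+\n U_1,
\]
which is integrable in time by \eqref{emb-t}.

\begin{lemm}\label{lemm:lip}
There are $\delta\in(0,\delta_0]$ and $K>0$, independent of $\ep$ and $T$, with the following property.
If $U,U'\in X_T$ are $\delta$-admissible, then $N_\ep(U),N_\ep(U')\in Y_T$.
If in addition $U-U'=\cD_\ep F$ with $F\in Y_T$, then for $0<t\leq T$,
\begin{equation}\label{lip}
\n{N_\ep(U)-N_\ep(U')}_{Y_t}\leq\frac14\n F_{Y_t}+K\int_0^t\bigl(m(U)+m(U')\bigr)(\tau)\n F_{Y_\tau}\,d\tau.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{prod}, for any $a$ and $v$,
\begin{equation}\label{mass}
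\n{\Lambda_\ep\div(av)}_{-1}\leq C\n{\div(av)}_{-1}+C\bigl(\n{\ep a}_0\n v_1+\n{\ep a}_1\n v_0\bigr),
\end{equation}
and $\n{\div(av)}_{-1}\leq C\n a_0\n v_0$.
Let $\delta\leq\delta_0$ and $D:=U-U'$, and put $Z:=(\n U_0+\n{U'}_0)\n D_0$.
Write $av-a'v'=(a-a')v+a'(v-v')$.
Then \eqref{mass}, \eqref{a-b} and Lemmas \ref{lemm:prod} and \ref{lemm:comp} give, at almost every time,
\begin{align*}
\n{\Lambda_\ep\div(av-a'v')}_{-1}&\leq CZ+C\n U_1\n D_{-1}+C\delta\n D_1,\\
\n{(v\cdot\nabla)v-(v'\cdot\nabla)v'}_{-1}&\leq CZ,\\
\n{\cJ(\ep a)\cL v-\cJ(\ep a')\cL v'}_{-1}&\leq C\n U_1\n D_{-1}+C\delta\n D_1,\\
\n{\cH(\ep a)a\nabla a-\cH(\ep a')a'\nabla a'}_{-1}&\leq C\n U_0^2\n D_{-1}+CZ.
\end{align*}
By \eqref{interp}, $Z\leq\delta\n D_1+\delta^{-1}(\n U_0^2+\n{U'}_0^2)\n D_{-1}$.
Therefore
\[
\n{N_\ep(U)-N_\ep(U')}_{-1}\leq C\delta\n D_1+C(1+\delta^{-1})\bigl(m(U)+m(U')\bigr)\n D_{-1}.
\]
Taking $U'=0$ shows that $N_\ep(U)\in Y_T$.
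If $D=\cD_\ep F$, then $\n D_{X_t}\leq C\n F_{Y_t}$ by Lemma \ref{lemm:max}.
Integrating in time and fixing $\delta$ small, we obtain \eqref{lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\delta$ and $K$ be as in Lemma \ref{lemm:lip}, and let $w$ be given by Proposition \ref{prop:NS}.
Then $g:=-(w\cdot\nabla)w\in Y$ by \eqref{prod} and \eqref{emb-t}.
Take $\overline U_\ep$ and $\theta$ from Lemma \ref{lemm:profile} with this $g$.
We have $\PP\overline v_\ep=w$, since both solve the same heat equation.
By Lemma \ref{lemm:profile}(2), $\overline U_\ep$ is $(\delta/4)$-admissible for all small $\ep$, and we consider only such $\ep$.

\medskip\noindent\emph{Step 1. The residual tends to zero.}
Let $R_\ep:=N_\ep(\overline U_\ep)-(0,g)$.
By \eqref{mass}, Lemma \ref{lemm:comp} and \eqref{emb-t},
\begin{align*}
\n{R_\ep}_Y\leq{}&C\n{\div(\overline a_\ep\overline v_\ep)}_Y+C\n{\overline a_\ep\nabla\overline a_\ep}_Y+C\n{(\overline v_\ep\cdot\nabla)\overline v_\ep-(w\cdot\nabla)w}_Y\\
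&+C\n{\ep\nabla\overline a_\ep}_X\n\theta_X.
\end{align*}
The first three terms tend to zero by Lemmas \ref{lemm:profile}(3) and \ref{lemm:key}(1), and the last by Lemma \ref{lemm:profile}(2).
Thus $R_\ep\to0$ in $Y$.

\medskip\noindent\emph{Step 2. Existence.}
The function $U=\overline U_\ep+\cD_\ep F$ solves \eqref{eq:U} if $F\in Y$ is a fixed point of
\[
\Phi_\ep(F):=N_\ep(\overline U_\ep+\cD_\ep F)-(0,g).
\]
Note that $\Phi_\ep(0)=R_\ep$.
By Lemma \ref{lemm:max}, \eqref{a-b} and \eqref{emb-t}, there is $r_0>0$, independent of $\ep$, such that whenever $\n F_Y\leq r_0$, the function $\cD_\ep F$ is $(\delta/4)$-admissible and $K\int_0^\infty m(\cD_\ep F)\,dt\leq1/16$.
Also
\[
m(\overline U_\ep+\cD_\ep F)\leq2m(\theta)+2m(\cD_\ep F).
\]
Hence, for $\n F_Y,\n{F'}_Y\leq r_0$, estimate \eqref{lip} gives
\begin{equation}\label{volterra}
\n{\Phi_\ep(F)-\Phi_\ep(F')}_{Y_t}\leq\frac12\n{F-F'}_{Y_t}+4K\int_0^tm(\theta)(\tau)\n{F-F'}_{Y_\tau}\,d\tau.
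\end{equation}
Define
\[
W(t):=\exp\Bigl(16K\int_0^tm(\theta)\,d\tau\Bigr),\qquad\n F_*:=\sup_{t>0}\frac{\n F_{Y_t}}{W(t)}.
\]
The number $M:=W(\infty)$ is finite and independent of $\ep$, and $\n F_*\leq\n F_Y\leq M\n F_*$.
Since $4K\int_0^tm(\theta)W\,d\tau\leq W(t)/4$, it follows from \eqref{volterra} that
\[
\n{\Phi_\ep(F)-\Phi_\ep(F')}_*\leq\frac34\n{F-F'}_*
\]
on the closed ball $\{\n F_*\leq r_0/M\}$.
By Step 1, there is $\ep_0>0$ such that $\n{R_\ep}_Y\leq r_0/(4M)$ for $\ep\leq\ep_0$.
Then $\Phi_\ep$ maps the ball into itself and has a fixed point $F_\ep$, with $\n{F_\ep}_*\leq4\n{R_\ep}_Y$.

We have obtained a global solution $U_\ep=(\Lambda_\ep a_\ep,v_\ep):=\overline U_\ep+\cD_\ep F_\ep\in X$.
It is $(\delta/2)$-admissible, so $1+\ep a_\ep\geq1/2$ by Lemma \ref{lemm:comp}.
Moreover,
\begin{equation}\label{close}
\n{U_\ep-\overline U_\ep}_X\leq CM\n{R_\ep}_Y\to0\qquad\text{as }\ep\downarrow0.
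\end{equation}

\medskip\noindent\emph{Step 3. Uniqueness.}
Let $U'\in X$ be any solution with the same data, and suppose that $t_0:=\sup\{t\geq0\,;\,U'=U_\ep\text{ on }[0,t]\}$ is finite.
Since $U_\ep$ is $(\delta/2)$-admissible, continuity in time shows that $U'$ is $\delta$-admissible on $[0,T]$ for some $T>t_0$.
Then $F:=N_\ep(U_\ep)-N_\ep(U')\in Y_T$, and $U_\ep-U'=\cD_\ep F$ by Lemma \ref{lemm:max}.
Now \eqref{lip} reads
\[
\frac34\n F_{Y_t}\leq K\int_0^t\bigl(m(U_\ep)+m(U')\bigr)(\tau)\n F_{Y_\tau}\,d\tau.
\]
Gronwall's lemma gives $F=0$ on $[0,T]$, which contradicts the definition of $t_0$.

\medskip\noindent\emph{Step 4. The limit.}
By \eqref{close}, each of $\PP v_\ep-w$, $a_\ep-\overline a_\ep$ and $\QQ v_\ep-\QQ\overline v_\ep$ tends to zero in $X$, and hence in $\widetilde{L^r}(0,\infty;\dB_{q,1}^{\frac2q-1+\frac2r})$.
In the latter space $(\overline a_\ep,\QQ\overline v_\ep)\to0$, by Lemmas \ref{lemm:profile}(3) and \ref{lemm:key}(2).
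The theorem is proved.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:NS}}\label{sec:a}

\begin{proof}[Proof of Proposition \ref{prop:NS}]
Write \eqref{eq:NS} as $w=h+\mathcal B(w,w)$, where
\[
h:=e^{\mu t\Delta}\PP v_0,\qquad\mathcal B(u,u'):=-\int_0^te^{\mu(t-\tau)\Delta}\PP(u\cdot\nabla)u'\,d\tau.
\]
Lemma \ref{lemm:max} for divergence-free fields, together with \eqref{prod} and \eqref{emb-t}, gives $h\in X$ and
\begin{equation}\label{bilinear}
\n{\mathcal B(u,u')}_{L^2(0,T;E^0)}\leq\n{\mathcal B(u,u')}_{X_T}\leq C\n u_{L^2(0,T;E^0)}\n{u'}_{L^2(0,T;E^0)}.
\end{equation}
The $L^2(0,T;E^0)$ norm of any element of $X$ tends to zero with $T$.
So \eqref{bilinear} yields local existence by contraction in $L^2(0,T;E^0)$, as well as uniqueness.
Let $T^*$ be the maximal existence time.
It suffices to bound $\n w_{X_T}$ uniformly in $T<T^*$.
Indeed, we then have $(w\cdot\nabla)w\in Y_{T^*}$ and so $w\in X_{T^*}$; if $T^*$ were finite, we could restart from $w(T^*)$.

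By \eqref{emb-x} with $q=4$, we have $E^{-1/2}\hookrightarrow L^4$.
Hence \eqref{emb-t} gives
\[
h\in L^2(0,\infty;L^\infty)\cap L^4(0,\infty;L^4),\qquad w\otimes w\in L^2(0,T;L^2).
\]
The difference $z:=w-h$ solves $\partial_tz-\mu\Delta z=-\PP\div(w\otimes w)$ with $z(0)=0$.
The force lies in $L^2(0,T;\dot H^{-1})$, so $z\in C([0,T];L^2)\cap L^2(0,T;H^1)$ and the energy identity for the heat equation holds.
Since $w(t)$ is bounded and divergence free, $\int(w\cdot\nabla)z\cdot z\,dx=0$.
Thus
\[
\frac12\frac d{dt}\n z_{L^2}^2+\mu\n{\nabla z}_{L^2}^2=\int(w\cdot\nabla)z\cdot h\,dx\leq\bigl(\n h_{L^\infty}\n z_{L^2}+\n h_{L^4}^2\bigr)\n{\nabla z}_{L^2}.
\]
By the inequalities of Young and Gronwall, $z$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;\dot H^1)$ uniformly in $T$.
By H\"older's inequality on each annulus and Plancherel's theorem,
\[
\n z_{-1/2}\leq C\sum_j\min\bigl\{2^{j/2}\n z_{L^2},\,2^{-j/2}\n{\nabla z}_{L^2}\bigr\}\leq C\n z_{L^2}^{1/2}\n{\nabla z}_{L^2}^{1/2}.
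\]
Therefore $\n w_{L^4(0,T;E^{-1/2})}\leq M_0$, with $M_0$ independent of $T$.
Finally, \eqref{bilinear}, \eqref{interp} and H\"older's inequality in time give
\[
\n w_{X_T}\leq\n h_X+C\int_0^T\n w_{-1/2}^{4/3}\n w_1^{2/3}\,dt\leq\n h_X+CM_0^{4/3}\n w_{X_T}^{2/3}.
\]
Hence $\n w_{X_T}\leq C(\n h_X+M_0^4)$, as required.
\end{proof}

\end{document}
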